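\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\bs{b\!\!\!/}

\begin{document}

\title{Parity-odd gravitational action induced radiatively to all orders in the axial background}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The parity-odd gravitational action induced by a Dirac fermion of mass $m$ with the term $\bar\psi\bs\gamma_5\psi$ is evaluated at one loop and at second order in the metric perturbation. No expansion is made in $b_\mu$, in the mass or in the momentum, and $b_\mu$ may be timelike or spacelike of any size. For $b^2>-m^2$ the usual Chern-Simons-like term is absent to all orders. A different three-derivative term is induced, with a coefficient exactly cubic in $b_\mu$. For $b^2<-m^2$ both terms appear, and both coefficients are given in closed form. Unlike the usual term, the new one makes gravitational waves birefringent. For timelike $b_\mu$ the splitting of the two helicities is obtained at all frequencies.
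\end{abstract}

\maketitle

\section{Introduction}

Chern-Simons terms are the standard example of an action that is absent classically and is produced by a fermion loop. In three dimensions this happens both for the gauge term and for the gravitational term of Deser, Jackiw and Templeton \cite{DJT,R,ADM}. In four dimensions such terms require a constant vector. Carroll, Field and Jackiw \cite{CFJ} constructed the electromagnetic one, and Jackiw and Pi \cite{JP} the gravitational one. In the theory of Ref.~\cite{JP} the two polarizations of a gravitational wave still travel at the speed of light. A natural source for the constant vector is the CPT-odd coupling $\bar\psi\bs\gamma_5\psi$ of Colladay and Kosteleck\'y \cite{CK}.

Mariz, Nascimento, Passos and Ribeiro \cite{MNPR} showed that this coupling induces the Jackiw-Pi term with $v_\mu=b_\mu/48\pi^2$, at first order in $b_\mu$ and for vanishing fermion mass. Later works repeated the calculation by other methods and discussed its dependence on the regularization \cite{PT,Gomes,Felipe}. Assun\c{c}\~ao, Mariz, Nascimento and Petrov \cite{AMNP} obtained the dependence on mass and momentum, and observed that the term disappears at momenta small compared with the mass. Altschul \cite{A} argued that the ambiguity is removed when $b_\mu$ belongs to a field that can carry momentum. All these results are of first order in $b_\mu$. At that order the parity-odd self-energy vanishes for a free gravitational wave, so they leave open whether the fermion vacuum distinguishes the two helicities in propagation.

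Beyond first order, only related problems and special cases appear to have been treated. P\'erez-Victoria \cite{PV} computed the coefficient of the electromagnetic term exactly in $b_\mu$. Ma\~nes and Valle \cite{MV} and Sadofyev and Sen \cite{SS} studied the parity-odd gravitational response of a gas of massless chiral fermions and its effect on gravitational waves. Parrikar, Hughes and Leigh \cite{PHL} discussed the geometric response of a Weyl semimetal by regarding it as a family of Chern insulators. Larue and Quevillon \cite{LQ} gave the curved-space effective action of a heavy fermion with chiral couplings through operators of dimension five.

In this paper we evaluate the whole parity-odd graviton self-energy, exactly in $b_\mu$, in the mass and in the momentum. We carry the idea of a family of three-dimensional fermions over to metrics that vary along $b_\mu$, which couple members of the family with different masses. The result is Eq.~(\ref{main}). It contains those of Refs.~\cite{MNPR,AMNP} as its first-order term. From it we obtain the exact three-derivative action, Eqs.~(\ref{low}) and (\ref{coef}), and the exact birefringence of gravitational waves, Eqs.~(\ref{split}) and (\ref{Phi}).

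\section{Evaluating the parity-odd gravitational action}

We start from
\be\label{S}
S=\int d^4x\,e\,\bar\psi\left(ie^\mu_{\ a}\gamma^aD_\mu-m-e^\mu_{\ a}b_\mu\gamma^a\gamma_5\right)\psi ,
\ee
where $D_\mu$ contains the torsion-free spin connection, $m>0$, and $b_\mu$ is constant with $b^2\neq0$. The signature is $(+,-,-,-)$, $\gamma_5=i\gamma^0\gamma^1\gamma^2\gamma^3$ and $\epsilon^{0123}=1$. Integrating out the fermion in its ground state gives an effective action $\Gamma[g,b]$. We call $\Gamma_{\rm odd}$ its part odd in $b_\mu$. Since $b_\mu$ multiplies a pseudovector, this is also the part that contains the Levi-Civita tensor. For $g_{\mu\nu}=\eta_{\mu\nu}+h_{\mu\nu}$, the Jackiw-Pi term is
\be\label{JPterm}
S_v=\frac14\int d^4x\,h^{\mu\nu}v^\lambda\epsilon_{\alpha\mu\lambda\rho}\,\partial^\rho\left(\Box h^\alpha_{\ \nu}-\partial_\nu\partial_\gamma h^{\gamma\alpha}\right).
\ee

We use Pauli-Villars fields with the action (\ref{S}), the same $b_\mu$, masses $m_j$ and weights $c_j$. With $c_0=1$ and $m_0=m$, we impose
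\be
\sum_jc_j=\sum_jc_jm_j^2=\sum_jc_jm_j^4=0 .
\ee
The degree of divergence is at most four and each power of $m_j^2$ lowers it by two, so the regulated integrals converge absolutely. The scheme preserves parity and general covariance, with $b_\mu$ transforming as a covector.

Any other scheme with these properties gives the same $\Gamma_{\rm odd}$. Indeed, the difference must be a covariant polynomial of dimension at most four, odd in $b_\mu$, with one Levi-Civita tensor. Up to total derivatives, the only candidates are contractions of $\epsilon^{\mu\nu\rho\sigma}$ with $b_\alpha\nabla_\beta R_{\gamma\delta\kappa\lambda}$. They vanish by the cyclic identity or by the symmetry of the Ricci tensor. The schemes discussed in Refs.~\cite{Gomes,Felipe} demand less and allow an arbitrary multiple of (\ref{JPterm}) to be added.

We now pass to Euclidean space, $e^{i\Gamma}\to e^{-W}$, and take the axis $x_4$ along $b_\mu$. The Dirac operator becomes $\gamma_\mu\nabla_\mu+m-i\beta\gamma_4\gamma_5$, with $\beta^2=-b^2$. For timelike $b_\mu$, $x_4$ is the Euclidean time and $\beta=ib_0$. For spacelike $b_\mu$, $\beta$ is real. We write the external momentum as $q=(0,0,Q,\omega)$ with $Q>0$. In terms of Minkowski invariants,
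\be
q_E^2\equiv Q^2+\omega^2=-q^\mu q_\mu,\qquad \beta^2\omega^2=(b\cdot q)^2 .
\ee

The symmetries leave only two unknown functions. The reflection $x_1\to-x_1$ preserves $q$ and the axis $x_4$, and it reverses the sign of $W_{\rm odd}$. Therefore $W_{\rm odd}$ has no term linear in $h$. It also has no quadratic term in the components that are scalars under rotations of the $(1,2)$ plane, because these are even under the reflection. The coordinate changes $x_i\to x_i+\Lambda_i(x)$, $i=1,2,3$, preserve $b_\mu$. As there is no linear term, the quadratic part of $W_{\rm odd}$ is invariant under their linearization. The remaining invariant components are, for $A,B=1,2$,
\be
T_{AB}=h_{AB}-\tfrac12\delta_{AB}h_{CC},\qquad V_A=h_{A3}-\frac Q\omega h_{A4},
\ee
which have helicities $\pm2$ and $\pm1$. Thus
\be\label{form}
W_{\rm odd}=\frac1{8\pi^2}\int\frac{d^4q}{(2\pi)^4}\,Q\left(F_2X_2+F_1X_1\right),
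\ee
where
\be
X_2=\epsilon_{A3B}T_{AC}(-q)T_{BC}(q),\qquad X_1=\epsilon_{A3B}V_A(-q)V_B(q).
\ee
For comparison, the term (\ref{JPterm}) with $v_\mu=u\,b_\mu/48\pi^2$ corresponds to
\be\label{JPF}
F_2=\frac{u\beta}{24}\,q_E^2,\qquad F_1=\frac{u\beta}{24}\,\omega^2 .
\ee
To find $F_2$ and $F_1$ it is enough to take $h_{\mu4}=0$ and $h_{ij}$ traceless. The case $\omega=0$ is understood as a limit.

Let $\sigma_i$ and $\tau_i$ be two commuting sets of Pauli matrices, and choose $\gamma_i=\tau_3\sigma_i$, $\gamma_4=\tau_2$ and $\gamma_5=-\tau_1$. We multiply the Dirac operator by $\tau_3$ and absorb $e^{1/2}$ in $\psi$. In the symmetric gauge for the tetrad the operator becomes $K_0+{\cal V}_1+{\cal V}_2+O(h^3)$, with
\be\label{K}
\begin{gathered}
K_0=\sigma_i\partial_i+\beta+m\tau_3-i\tau_1\partial_4,\\
{\cal V}_1=-\frac14\sigma_i\{h_{ij},\partial_j\},\qquad
{\cal V}_2=\frac i{16}\epsilon_{ijk}h_{li}\partial_jh_{lk}+\dots
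\end{gathered}
\ee
The displayed part of ${\cal V}_2$ comes from the spin connection. The omitted terms have the forms $\sigma_i\{(h^2)_{ij},\partial_j\}$ and $\tau_1\sigma_i\epsilon_{ijk}h_{jl}\partial_4h_{kl}$. The tadpole of the first is even in $\beta$, and that of the second vanishes by rotational invariance.

The matrix $m\tau_3+p_4\tau_1$ has eigenvalues $sM$, where $s=\pm1$ and $M=\sqrt{p_4^2+m^2}$. If $P_s$ are its projectors, the exact propagator is
\be
G=K_0^{-1}=\sum_{s=\pm}P_s\,\frac{-i\sigma_ip_i+\mu}{p_ip_i+\mu^2},\qquad \mu=\beta+sM .
\ee
It is a sum of propagators of three-dimensional fermions of mass $\mu$. The vertex ${\cal V}_1$ is the identity in the space of the $\tau_i$, which is what makes the exact calculation possible.

The quadratic action is $\frac12{\rm Tr}(G{\cal V}_1G{\cal V}_1)-{\rm Tr}(G{\cal V}_2)$. We give the two lines of the first graph the three-momenta ${\bf k}\mp{\bf q}/2$ and the fourth components $p_{1,2}=p\mp\omega/2$, and define
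\be\label{masses}
M_n=\sqrt{p_n^2+m^2},\qquad\mu_n=\beta+s_nM_n,\qquad \rho=\mu_1+\mu_2,\qquad\delta=\mu_2-\mu_1 .
\ee
The denominators are $D_{1,2}=({\bf k}\mp{\bf q}/2)^2+\mu_{1,2}^2$. The trace over the $\tau_i$ gives the weight
\be\label{w}
w={\rm tr}\,P_{s_1}P_{s_2}=\frac{(s_1M_1+s_2M_2)^2-\omega^2}{4s_1s_2M_1M_2},\qquad\sum_{s_1}w=\sum_{s_2}w=1 .
\ee
The part of the trace over the $\sigma_i$ that is odd in the masses is $2\epsilon_{iak}(\rho q_a/2-\delta k_a)$. Hence the first graph contributes, for each $q$,
\be
-\frac14\,h_{ij}(-q)h_{kl}(q)\,\epsilon_{iak}\int\frac{dp}{2\pi}\sum_{s_1,s_2}w\,\big\langle k_jk_l(\rho q_a/2-\delta k_a)\big\rangle,
\ee
where $\langle f\rangle=\int d^3k\,(2\pi)^{-3}f/D_1D_2$.

Let $J_n=\int d^3k\,(2\pi)^{-3}D_n^{-1}$ and $J_\pm=J_1\pm J_2$. By the sum rules in (\ref{w}), the tadpole graph contributes
\be
\frac Q{32}(X_2+X_1)\int\frac{dp}{2\pi}\sum_{s_1,s_2}w\,(\rho J_+-\delta J_-).
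\ee
We average over the direction of ${\bf k}_\perp=(k_1,k_2)$ and put $N=\rho Q/2-\delta k_3$. The contribution of one species to $F_n$ is then $\int dp\sum w\,r_n$, with
\begin{align}
\frac{Qr_2}{4\pi}&=-\frac18\langle k_\perp^2N\rangle+\frac Q{32}(\rho J_+-\delta J_-),\label{r2def}\\
\frac{Qr_1}{4\pi}&=-\frac14\langle k_3^2N+\delta\,k_3k_\perp^2\rangle+\frac Q{32}(\rho J_+-\delta J_-).\label{r1def}
\end{align}

At fixed $p$ the sum over species converges in ${\bf k}$. It can therefore be evaluated term by term by continuation in the dimension of ${\bf k}$, which produces no pole in three dimensions. Writing $\bar\mu=\sqrt{\mu^2}$ for the root with positive real part, we have
\be
J_n=-\frac{\bar\mu_n}{4\pi},\qquad I\equiv\langle1\rangle=\frac1{4\pi Q}\arctan\frac Q{\bar\mu_1+\bar\mu_2}.
\ee
The other integrals reduce to these through
\be
k_3=\frac{D_2-D_1-\rho\delta}{2Q},\qquad k_\perp^2=\frac{D_1+D_2}2-k_3^2-\frac{Q^2+\rho^2+\delta^2}4 .
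\ee
With $N_0=\rho(Q^2+\delta^2)/2Q$ and $C=\mu_1^2J_1-\mu_2^2J_2=\frac14(\rho^2+\delta^2)J_--\frac12\rho\delta J_+$, the reduction gives
\begin{align}
\langle k_3^2\rangle&=\frac{\rho^2\delta^2}{4Q^2}I+\frac{J_+}4-\frac{\rho\delta J_-}{4Q^2},\nonumber\\
\langle k_\perp^2\rangle&=-\frac{(Q^2+\rho^2)(Q^2+\delta^2)}{4Q^2}I+\frac{J_+}4+\frac{\rho\delta J_-}{4Q^2},\nonumber\\
\langle k_\perp^2N\rangle&=N_0\langle k_\perp^2\rangle+\frac{\delta\,C}{3Q},\nonumber\\
\langle k_3^2N+\delta\,k_3k_\perp^2\rangle&=N_0\langle k_3^2\rangle-\frac{\rho\delta^2}{2Q}\langle k_\perp^2\rangle-\frac{\delta\,QJ_-}8-\frac{\delta\,C}{6Q}.\label{red}
\end{align}

The inverse powers of $Q$ cancel in $r_n$. To display this, we introduce
\be
\varphi_1(x),\ \varphi_2(x),\ \varphi_3(x)=\int_0^1dt\,\frac{t^2(1-t^2),\ \ t^2(1-2t^2),\ \ (1-t^2)^2}{x^2+Q^2t^2}.
\ee
These functions are elementary. With ${\cal A}=(x/Q)\arctan(Q/x)=\int_0^1dt\,x^2/(x^2+Q^2t^2)$, polynomial division gives
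\be\label{ident}
\begin{aligned}
(Q^2+x^2){\cal A}&=x^2+\tfrac23Q^2-Q^4\varphi_1,\\
(Q^2+2x^2){\cal A}&=2x^2+\tfrac13Q^2-Q^4\varphi_2,\\
(Q^2+x^2)^2{\cal A}/x^2&=x^2+\tfrac53Q^2+Q^4\varphi_3 .
\end{aligned}
\ee

There are two cases. Suppose first that ${\rm Re}\,\mu_1$ and ${\rm Re}\,\mu_2$ have the same sign $\varsigma$. Then $\bar\mu_1+\bar\mu_2=\varsigma\rho$, $4\pi J_+=-\varsigma\rho$ and $4\pi J_-=\varsigma\delta$. Inserting (\ref{red}) and (\ref{ident}) in (\ref{r2def}) and (\ref{r1def}), we find
\be\label{same}
\begin{aligned}
r_2&=\varsigma\left[\frac{Q^2-\delta^2}{96}-\frac{(Q^2+\delta^2)^2}{64}\varphi_1(\rho)\right],\\
r_1&=\varsigma\,\delta^2\left[\frac{Q^2+\delta^2}{32}\varphi_2(\rho)-\frac1{96}\right].
\end{aligned}
\ee
If the signs are opposite, $\delta$ is real, $\bar\mu_1+\bar\mu_2=|\delta|$, $4\pi J_+=-|\delta|$ and $4\pi J_-=\rho\,{\rm sgn}\,\delta$. In this case
\be\label{opp}
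\begin{aligned}
r_2&=\rho|\delta|\left[\frac{Q^2+\rho^2}{64}\varphi_3(\delta)-\frac1{48}\right],\\
r_1&=\rho|\delta|\left[\frac{Q^2+2\rho^2}{32}\varphi_1(\delta)-\frac1{48}\right].
\end{aligned}
\ee
Two checks are immediate. For $\delta=0$, $r_1$ vanishes, as it must because $V_A$ is a pure gauge in three dimensions. For $\delta=0$ and large mass, $r_2\to\varsigma Q^2/96$, which is the induced three-dimensional gravitational Chern-Simons term \cite{ADM}.

It remains to integrate over $p$ and to remove the regulators. We first treat a species with $b^2>-m^2$, which includes every regulator field. Its spectrum has a gap, and ${\rm Re}\,\mu_n$ has the sign $s_n$. We change variable to $\xi=(M_2-M_1)/\omega\in(-1,1)$ and write $a=1-\xi^2$. From $M_2^2-M_1^2=2p\omega$ one gets
\be
\Sigma\equiv M_1+M_2=\sqrt{\omega^2+4m^2/a},\qquad p=\xi\Sigma/2 ,
\ee
and consequently
\be
\begin{aligned}
s_1=s_2:&\quad w\,dp=\frac{2m^2\,d\xi}{a^2\Sigma},&\rho&=2\beta\pm\Sigma,&\delta^2&=\omega^2\xi^2,\\
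s_1=-s_2:&\quad w\,dp=\frac{\omega^2\,d\xi}{2\Sigma},&\rho&=2\beta\pm\omega\xi,&|\delta|&=\Sigma .
\end{aligned}
\ee

In the sum of the two terms with $s_1=s_2$, the polynomial parts of (\ref{same}) cancel. For the remainder we use
\be
\varphi_1(\Sigma+2\beta)-\varphi_1(\Sigma-2\beta)=\frac{i\Sigma}Q\int_{-1}^1dt\,\frac{a\,t(1-t^2)}{4m^2+az},\qquad z=\omega^2+(Qt-2i\beta)^2,
\ee
and the same identity for $\varphi_2$ with $1-t^2$ replaced by $1-2t^2$. Since the numerators are odd in $t$, we may replace $4m^2/(4m^2+az)$ by $-az/(4m^2+az)$. In the terms with $s_1=-s_2$, the constant $-1/48$ in (\ref{opp}) gives $-\beta\omega^2/12$. One species thus contributes $\hat F_n-\beta\omega^2/12$, where, with $z_0=\omega^2+Q^2t^2$,
\begin{align}
\hat F_2=\frac1{64}\int_{-1}^1\!d\xi\int_{-1}^1\!dt\,\bigg[&\frac{i\,(Q^2+\omega^2\xi^2)^2\,t(1-t^2)\,z}{2Q\,(4m^2+az)}\nonumber\\
&+\frac{\beta\omega^2a\,(Q^2+4\beta^2+3\omega^2\xi^2)(1-t^2)^2}{4m^2+az_0}\bigg],\label{F2}\\
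\hat F_1=\frac{\omega^2}{32}\int_{-1}^1\!d\xi\int_{-1}^1\!dt\,\bigg[&-\frac{i\,\xi^2(Q^2+\omega^2\xi^2)\,t(1-2t^2)\,z}{2Q\,(4m^2+az)}\nonumber\\
&+\frac{\beta a\,(Q^2+8\beta^2+6\omega^2\xi^2)\,t^2(1-t^2)}{4m^2+az_0}\bigg].\label{F1}
\end{align}

These integrals are finite and tend to zero as $m\to\infty$. The weights of the regulator fields add up to $-1$, so these fields contribute $+\beta\omega^2/12$ in total. For every timelike or spacelike $b_\mu$ we finally have
\be\label{main}
\boxed{\;F_n=\frac{\beta\omega^2}{12}+\int_{-\infty}^\infty dp\sum_{s_1,s_2=\pm}w\,r_n,\qquad n=1,2,\;}
\ee
with $w$ and $r_n$ given by (\ref{masses}), (\ref{w}), (\ref{same}) and (\ref{opp}). The summed integrand is elementary and falls as $|p|^{-3}$. For $b^2>-m^2$ the result is simply $F_n=\hat F_n$. Together with (\ref{form}), this determines the parity-odd action at second order in $h_{\mu\nu}$.

\section{Extracting the Chern-Simons-like terms}

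We begin by recovering the known result. At first order in $b_\mu$, Lorentz covariance makes $F_2/\beta$ a function of $q_E^2$ alone, so we may set $Q=0$ in (\ref{F2}). With $D=4m^2+aq_E^2$,
\be
F_2=\beta q_E^4\int_{-1}^1d\xi\left[\frac{m^2\xi^4}{30D^2}+\frac{a\xi^2}{20D}\right]=\frac{\beta q_E^4}{16}\int_{-1}^1d\xi\,\frac{a\xi^2}D ,
\ee
where the second form follows from $\int d\xi\,\partial_\xi(a\xi^3/D)=0$. The integral gives
\be
F_2=\frac{\beta q_E^2}{24}\left[1+\frac{12m^2}{q_E^2}\left(1-y_0\,{\rm arcoth}\,y_0\right)\right],\qquad y_0=\sqrt{1+\frac{4m^2}{q_E^2}} .
\ee
This is the form factor of Ref.~\cite{AMNP}. For $m\to0$ it becomes (\ref{JPF}) with $u=1$, which is the result of Ref.~\cite{MNPR}.

We now keep all orders in $b_\mu$ and let the momentum be small. Consider first $b^2>-m^2$. The first terms of (\ref{F2}) and (\ref{F1}) are $O(q^4)$, because the part of $z/(4m^2+az)$ odd in $t$ is proportional to $Q$. The second terms are polynomial in $\beta$, and give
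\be\label{gap}
F_n=\frac{\beta^3\omega^2}{45m^2}+O(q^4),\qquad n=1,2 .
\ee
There is no term in $Q^2$. The structure (\ref{JPF}) is therefore absent to all orders, and the term that does appear receives no correction of higher order in $\beta$.

Consider next $b^2<-m^2$. Since $F_n$ is odd in $\beta$, we take $\beta>m$. The mass $\beta-M$ now changes sign at $p=\pm p_*$, where $p_*=\sqrt{\beta^2-m^2}$. These are the two Weyl nodes of the spectrum. We set $u=p_*/\beta$.

The limit of $F_n/q_E^2$, as $q\to0$ in a fixed direction, may be taken inside the integral (\ref{main}). To see this, note that $|\varphi_{1,2}(x)|\le1/(x^2+Q^2)$ and $\varphi_3(x)\le1/x^2$ for real $x$. Also $|\rho|\ge|\delta|$ in (\ref{same}), and $|\rho|\le|\delta|$ in (\ref{opp}). Hence $|r_n|\le{\rm const}\,(Q^2+\delta^2)$ in both cases. Moreover $|\delta|\le|\omega|$ for $s_1=s_2$, while $w\le\omega^2/4m^2$ for $s_1=-s_2$. Dominated convergence then applies on any bounded interval of $p$. At large $|p|$ the integrand has the gapped form treated above, and the convergence is uniform.

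In this limit $\xi=p/M$, with $M=\sqrt{p^2+m^2}$, and $d\xi=m^2dp/M^3$. The terms with $s_1=s_2$ have $w\to1$. They cancel each other for $|p|>p_*$. For $|p|<p_*$ they add up to $(Q^2-\omega^2\xi^2)/48$ in $F_2$, and to $-\omega^2\xi^2/48$ in $F_1$. Each of the two terms with $s_1=-s_2$ has $w\,dp\to\omega^2d\xi/4M$, $\rho\to2\beta$ and $|\delta|\to2M$. For both values of $n$,
\be
r_n\to-\frac{M^2}{24}-\frac{M^4}{120\beta^2}\quad(|p|<p_*),\qquad
r_n\to\frac{\beta^3}{30M}-\frac{\beta M}{12}\quad(|p|>p_*).
\ee
Adding $\beta\omega^2/12$, we obtain
\begin{align}
F_2={}&\int_{-p_*}^{p_*}dp\,\frac{Q^2-\omega^2\xi^2}{48}+\frac{\omega^2}2\int_{-u}^ud\xi\left(\frac\beta{12}-\frac M{24}-\frac{M^3}{120\beta^2}\right)\nonumber\\
&+\omega^2\int_u^1d\xi\,\frac{\beta^3}{30M^2}+o(q^2),
\end{align}
and $F_1$ is the same expression without the term in $Q^2$. Using $M\,d\xi=(1-\xi^2)\,dp$ and $M^2=m^2/(1-\xi^2)$, we find
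\be
F_2=\frac{p_*q_E^2}{24}+\frac{\beta^3\omega^2}{m^2}\left[\frac{(1-u)^2(2+u)}{90}-\frac{u(1-u^2)^2}{120}\right]+o(q^2).
\ee
The bracket equals $(1-u)^3(8+9u+3u^2)/360$, and for $u=0$ we recover (\ref{gap}).

To write the result covariantly we need a term with $F_2=F_1=\beta^3\omega^2$. In the gauge used above, $\nabla_ib_j=\frac12\,b\cdot\partial\,h_{ij}$ at first order. A comparison with (\ref{JPterm}) and (\ref{JPF}) then shows that this term is $\frac1{2\pi^2}\int d^4x\sqrt{-g}\,{\cal O}$, where
\be
{\cal O}=\epsilon_{\alpha\mu\lambda\rho}\,b^\lambda\,(\nabla^\mu b^\nu)\,\nabla^\rho\nabla^\alpha b_\nu .
\ee
At second order in $h_{\mu\nu}$, the leading parity-odd action at low momentum is therefore
\be\label{low}
\Gamma_{\rm odd}=S_v+\kappa\int d^4x\sqrt{-g}\;{\cal O},
\ee
with the exact coefficients
\be\label{coef}
\boxed{\;v_\mu=\frac{u\,b_\mu}{48\pi^2},\qquad\kappa=\frac{(1-u)^3(8+9u+3u^2)}{720\pi^2m^2},\;}
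\ee
where
\be
u=0\quad(b^2>-m^2),\qquad u=\sqrt{1+m^2/b^2}\quad(b^2<-m^2).
\ee
The value of $v_\mu$ is the one expected from counting the layers between the Weyl nodes \cite{PHL}, and the same square root occurs in electrodynamics \cite{PV}. The counting argument cannot detect $\kappa$, since the quadratic part of ${\cal O}$ vanishes for perturbations that are constant along $b_\mu$. For spacelike $b_\mu$ and $m\to0$ we have $u\to1$ and $\kappa\to0$, so that only the term of Ref.~\cite{MNPR} survives.

When there is a gap, the result extends beyond the weak field approximation. Let the metric be arbitrary and let $b_\mu=\partial_\mu\theta$, both slowly varying, with $b^2>-m^2$. The derivative expansion of $\Gamma_{\rm odd}$ is then local and covariant, with coefficients that depend on $b^2$. After integrations by parts, a term with at most three derivatives is built from $b_\mu$, the symmetric tensors $\nabla_\mu b_\nu$ and $\nabla_{(\mu}\nabla_\nu b_{\rho)}$, and the Riemann tensor.

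One index of the Levi-Civita tensor can be taken along $b_\mu$, and three others must be supplied. Each symmetric tensor can supply at most one of them, and the Riemann tensor at most two. This leaves the types $(\nabla b)^3$ and $R\,\nabla b$. The first vanishes, because the three remaining indices must be contracted with $b_\mu$ or with each other, which makes the product symmetric in at least two indices of $\epsilon$. The second gives only $\epsilon^{\lambda\mu\rho\alpha}b_\lambda(\nabla_\mu b^\nu)R_{\nu\sigma\rho\alpha}b^\sigma$, which is proportional to ${\cal O}$. Its coefficient is fixed for each value of $b^2$ by (\ref{gap}), and at $b^2=0$ by continuity. Thus, to all orders in the metric and in $b_\mu$,
\be\label{nonlin}
\Gamma_{\rm odd}=\frac1{90\pi^2m^2}\int d^4x\sqrt{-g}\;\epsilon_{\alpha\mu\lambda\rho}\,b^\lambda\,(\nabla^\mu b^\nu)\,\nabla^\rho\nabla^\alpha b_\nu+\text{higher derivatives}.
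\ee
In terms of the extrinsic curvature $K_{ij}$ of the surfaces of constant $\theta$, the integrand is proportional to $\epsilon^{ijk}K_{il}\nabla_jK_k^{\ l}$. Operators of this kind have been proposed, with free coefficients, as modifications of general relativity \cite{CNCL,GH}.

\section{Evaluating the birefringence of gravitational waves}

Let $b_\mu=(b_0,{\bf 0})$ with $b_0>0$; the opposite sign interchanges the helicities. We add the Einstein-Hilbert action, whose Euclidean quadratic density is $q_E^2\,T_{AB}(-q)T_{AB}(q)/64\pi G$, and assume as usual that flat space is maintained as the background. For helicity $\pm2$ one has $X_2=\mp i\,T_{AB}(-q)T_{AB}(q)$. The parity-even self-energy shifts the two frequencies equally. At first order in $G$ their difference is therefore
\be\label{split}
\Omega_+-\Omega_-=\frac{8Gb_0}\pi\,\Phi(\Omega),\qquad\Phi=\frac{F_2}{ib_0}\bigg|_{Q^2=-\omega^2=\Omega^2},
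\ee
with the prescription $m^2\to m^2-i0$. A term of the form (\ref{JPF}) does not contribute to $\Phi$, so the ambiguity of Refs.~\cite{Gomes,Felipe} has no effect here.

On this shell the two terms of (\ref{F2}) combine. Define
\be
Y(U)=\int_{-1}^1d\xi\,\frac{a^2(U^2-\Omega^2)}{4m^2+a(U^2-\Omega^2)},\qquad P(U)=(U-2b_0)\left[\Omega^2-(U-2b_0)^2\right].
\ee
With $U=\Omega t+2b_0$, the first term is $\frac i{128\Omega}\int_{2b_0-\Omega}^{2b_0+\Omega}PY\,dU$. In the second we put $U=\Omega\xi$ and let $t$ play the role of $\xi$, which gives
\be
\frac{ib_0}{64\Omega}\int_{-\Omega}^\Omega(\Omega^2-4b_0^2-3U^2)\,Y\,dU=-\frac i{128\Omega}\int_{-\Omega}^\Omega PY\,dU .
\ee
The equality holds because $Y$ is even and the even part of $P$ is $-2b_0(\Omega^2-4b_0^2-3U^2)$. In the sum only the two intervals $U=\pm\Omega+2b_0y$, $0<y<1$, remain. With $\bar y=1-y$, we arrive at
\be\label{Phi}
\begin{gathered}
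\Phi=\frac{b_0^2}{16\Omega}\left[{\cal R}(\Omega)-{\cal R}(-\Omega)\right],\\
{\cal R}(\Omega)=\int_{-1}^1\!d\xi\int_0^1\!dy\;a^2y\bar y\,\frac{(\Omega-2b_0\bar y)(\Omega-b_0\bar y)(\Omega+b_0y)}{m^2+a\,b_0y(\Omega+b_0y)} .
\end{gathered}
\ee
This holds for all $b_0$, $m$ and $\Omega$. At low frequency, Eq.~(\ref{gap}) gives
\be\label{lowsplit}
\Omega_+-\Omega_-=\frac{8Gb_0^3\,\Omega^2}{45\pi m^2}+O(\Omega^4).
\ee
In the massless limit the ground state is a chiral Fermi sea, as in Refs.~\cite{MV,SS}, and (\ref{Phi}) reduces to the constant $\Phi=-b_0^2/6$.

The function $\Phi$ is real as long as the denominator of ${\cal R}(-\Omega)$ does not vanish. Maximizing $b_0y(\Omega-b_0y)$ over $y$ shows that this is the case for $\Omega<\Omega_0$, where
\be
\Omega_0=\frac{m^2+b_0^2}{b_0}\quad(b_0\le m),\qquad\Omega_0=2m\quad(b_0\ge m).
\ee
This is the threshold for the decay of a graviton into a fermion pair. The analogous decay of a photon is discussed in Ref.~\cite{Alfaro}.

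For a weak background the whole frequency dependence is elementary. Let $b_0/m\to0$ at fixed $\zeta=b_0\Omega/m^2$. Then $\Phi\to m^2{\cal G}(\zeta)$, with
\be
{\cal G}=\frac{\zeta^2}8\int_{-1}^1\!d\xi\int_0^1\!dy\,\frac{a^2y\bar y}{1-a^2y^2\zeta^2}
=\frac18\int_{-1}^1d\xi\left[1-\frac{{\rm artanh}\,a\zeta}{a\zeta}-\frac12\ln(1-a^2\zeta^2)\right].
\ee
Put $A_-=\arcsin\sqrt\zeta$ and $A_+={\rm arsinh}\sqrt\zeta$. We use the standard integrals
\be
\int_{-1}^1d\xi\,\ln(1\pm a\zeta)=4\sqrt{\frac{1\pm\zeta}\zeta}\,A_\pm-4,\qquad
\int_{-1}^1\frac{d\xi}a\,\ln(1\pm a\zeta)=\pm2A_\pm^2 ,
\ee
and obtain
\be
{\cal G}=\frac34-\frac{A_-^2+A_+^2}{8\zeta}-\frac{\sqrt{1-\zeta}\,A_-+\sqrt{1+\zeta}\,A_+}{4\sqrt\zeta} .
\ee
This behaves as $\zeta^2/45$ for small $\zeta$, and its real part behaves as $-\frac14\ln\zeta$ for large $\zeta$. The quadratic growth in (\ref{lowsplit}) thus turns into a logarithm, and the splitting changes sign. For $\zeta>1$ the imaginary part gives the difference between the decay rates of the two helicities,
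\be\label{rate}
\gamma_--\gamma_+=2\,{\rm Im}(\Omega_+-\Omega_-)=2Gb_0m^2\left[\sqrt{1-\frac1\zeta}-\frac{{\rm arcosh}\sqrt\zeta}\zeta\right].
\ee

Equation (\ref{rate}) allows an independent check of the sign and normalization of the loop. In this limit a graviton of helicity $-2$ decays into two nearly collinear particles of negative helicity, each with its energy lowered by $b_0$. For energy fractions $y$, $\bar y$ and transverse momentum $k$, energy conservation requires $k^2+m^2=4b_0\Omega y\bar y$. The squared tree amplitude is $|{\cal M}|^2=8\pi Gm^2k^2/y\bar y$. The rate is then
\be
\int dy\,\frac{|{\cal M}|^2}{16\pi\Omega}=2Gb_0m^2\int_{4\zeta y\bar y>1}dy\left(1-\frac1{4\zeta y\bar y}\right),
\ee
which equals the right-hand side of (\ref{rate}).

\section{Conclusions}

We have obtained the parity-odd graviton self-energy induced by a Dirac fermion in a constant timelike or spacelike axial background, exactly in the background, the mass and the momentum. It consists of two form factors, Eq.~(\ref{main}), and is the same in every regularization that preserves general covariance and parity.

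The relation $v_\mu=b_\mu/48\pi^2$ is replaced by Eq.~(\ref{coef}). At low momentum the Jackiw-Pi term is induced only when the spectrum has Weyl nodes. When the spectrum has a gap, the leading parity-odd action is instead (\ref{nonlin}), which does not appear at first order in $b_\mu$ and has no corrections beyond the third. It makes the two helicities of a gravitational wave travel at different speeds, and above the pair threshold they are also absorbed at different rates.

The calculation is at one loop, and we have not evaluated the parity-even part of the self-energy. The full momentum dependence, and the result in the presence of Weyl nodes, are established at second order in the metric perturbation. The lightlike case enters only as a limit, in Eq.~(\ref{nonlin}).

\end{document}
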